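# Phase space gradient of dissipated work beyond Liouville's theorem: A symplectic logarithmic Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic Sobolev inequality bounds the mean square gradient of the dissipated work from below by the relative entropy of the forward and backward densities. We show that Hamiltonian dynamics imposes a stronger bound. Its origin is an uncertainty relation for the Fisher information matrix, valid under all nonlinear canonical transformations when the initial motion is periodic. For a process from an isotropic to an anisotropic harmonic trap, we obtain the optimal additive correction and all equality cases. The correction exceeds the best one that volume preservation can give. For three or more oscillators, such an uncertainty relation exists if and only if the frequencies are commensurate. For general initial Hamiltonians, a second bound can remain positive as the dissipation tends to zero.

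## I. Introduction

An isolated system driven out of canonical equilibrium absorbs, on average, at least the free energy difference $\Delta F$. The excess $W_{diss}=W-\Delta F$ is a function on phase space, and its mean measures how far the process is from its time reverse [1]:

$$\beta\langle W_{diss}\rangle=D_{KL}(\mathcal P_F\|\mathcal P_B)=:D,\qquad \beta=1/kT. \tag{1}$$

Here $\mathcal P_F$ and $\mathcal P_B$ are the forward and backward phase densities, and unlabelled brackets denote averages over $\mathcal P_F$. Yamano [2] identified the mean square gradient of $W_{diss}$ with the relative Fisher information $D_{\rm RFI}=\langle|\nabla\ln(\mathcal P_F/\mathcal P_B)|^2\rangle$. The logarithmic Sobolev inequality (LSI) [3], with its constant set to one, then gave

$$D_{\rm RFI}=\beta^2\langle|\nabla W_{diss}|^2\rangle\geqslant 2D. \tag{2}$$

Several refinements of the LSI can be substituted here. They include dimensional forms [4], the matrix form of Dembo and of Eldan, Lehec and Shenfeld [5] with its extensions [6], and stability estimates [7]. These apply to general densities and do not use the fact that $\mathcal P_F$ comes from Hamiltonian evolution.

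It is not evident that this fact adds anything to Liouville's theorem. Gromov's non-squeezing theorem [8] distinguishes canonical maps from volume-preserving ones, but by Katok's lemma [9] the former approximate the latter in measure. Updike, Bohlsen, Qin and Fisch [10] deduced that both classes reach the same infimum of the mean energy. The stronger restrictions that are known for covariance matrices [10,11] concern linear canonical maps.

In this paper we show that the gradient of the work detects the canonical structure, however nonlinear the protocol. For instance, let $n$ oscillators of common frequency $\Omega$ be driven to frequencies $\omega_1,\dots,\omega_n$, with arbitrary interactions at intermediate times. We prove that

$$\langle|\nabla W_{diss}|^2\rangle\geqslant 2(kT)^2\Big[D+\sum_{j=1}^n\varphi\Big(\frac{\Omega}{\omega_j}\Big)\Big],\qquad \varphi(x)=x-1-\ln x, \tag{3}$$

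and that the added term is optimal. Unless all $\omega_j$ coincide, Eq. (3) fails for some volume-preserving maps, so it cannot follow from the refinements above together with Liouville's theorem.

Section II sets up the process. Section III derives the uncertainty relation, and Sec. IV turns it into a lower bound containing Eq. (3). Section V treats initial Hamiltonians without periodicity. We summarize in Sec. VI and give two constructions in the appendices.

## II. Dissipated work and the transported Hamiltonian

Let $\Gamma=(q,p)\in\mathbb R^{2n}$, and write Hamilton's equations as $\dot\Gamma=J\nabla H$. The initial and final Hamiltonians $H_0,H_1$ are smooth and have compact sublevel sets. Their canonical densities $\rho_i=e^{-\beta(H_i-F_i)}=e^{-\beta H_i}/Z_i$ define averages $\langle\cdot\rangle_i$. We assume that $S_0=-\langle\ln\rho_0\rangle_0$ and $D$ are finite.

A *protocol* is any smooth canonical diffeomorphism $\Phi$ of $\mathbb R^{2n}$. This includes the evolution under any smooth time-dependent Hamiltonian with a complete flow. With $K=H_0\circ\Phi^{-1}$, we have at the final time

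$$\mathcal P_F=e^{-\beta(K-F_0)},\qquad \mathcal P_B=\rho_1,\qquad W_{diss}=H_1-K-\Delta F. \tag{4}$$

In particular,

$$\beta\langle H_1\rangle=D+S_0-\ln Z_1. \tag{5}$$

We measure gradients in a constant metric $\beta A$, with $A$ positive definite, so that $|\nabla f|^2=\nabla f\cdot(\beta A)^{-1}\nabla f$. If $\mathrm{Hess}\,H_1\geqslant A$, the Bakry–Émery criterion [3] gives exactly Eq. (2). For harmonic $H_1$ we always take $A=\mathrm{Hess}\,H_1$.

The gradient refers to the final phase point. At the initial point, Eq. (2) holds with no protocol-independent constant. Indeed, for $H_0=H_1=(q^2+p^2)/2$ and $\Phi=(q/s+b,\,sp)$, the ratio $D_{\rm RFI}/D$ computed there tends to $2/s^2$ as $b\to\infty$.

We need two properties of $K$. First, $\Phi$ carries orbits of $H_0$ to orbits of $K$, preserving their periods. It also preserves their mean action

$$a_0(\Gamma)=\lim_{t\to\infty}\frac1t\int\tfrac12(p\cdot dq-q\cdot dp)=\overline{\tfrac12\Gamma\cdot\nabla H_0}.$$

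The bar denotes the time average along the orbit, which exists almost everywhere by Birkhoff's theorem. A canonical map changes the one-form in the integral by the differential of a function, and that function is bounded on each energy shell. Hence, along orbits of $K$,

$$\overline{\tfrac12\Gamma\cdot\nabla K}=a_0\circ\Phi^{-1}. \tag{6}$$

The second property is equipartition. Let $V(E)$ be the volume of $\{H_0\leqslant E\}$, let $w(E)$ be continuous and vanish for large $E$, and put $G(E)=\int_E^\infty w$. For each coordinate $\Gamma_i$, integration by parts and Liouville's theorem give

$$\int w(K)\,\Gamma_i\,\partial_iK\,d\Gamma=\int G(K)\,d\Gamma=\int w(E)V(E)\,dE. \tag{7}$$

## III. An uncertainty relation for the Fisher information matrix

The Fisher information matrix of $\mathcal P_F$ is $\mathcal I=\beta^2\langle\nabla K\,\nabla K^{\mathsf T}\rangle$. To the $j$th canonical plane we assign the frequency

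$$\lambda_j=\frac{\mathcal I_{q_jq_j}+\mathcal I_{p_jp_j}}{2\beta}=\frac\beta2\langle\dot q_j^2+\dot p_j^2\rangle, \tag{8}$$

where the dots refer to the flow of $K$.

Call $H_0$ *periodic* if all orbits of energy $E$ have a common period $2\pi/\Omega(E)$, not necessarily minimal, with $\Omega$ continuous. Examples are an ideal gas in an isotropic harmonic trap, commensurate oscillators, and a one-dimensional anharmonic single well. Define

$$\nu=\beta\int\Omega(E)\,V(E)\,e^{-\beta(E-F_0)}\,dE. \tag{9}$$

The weight multiplying $\Omega(E)$ integrates to one, so $\nu=\Omega$ when the frequency is constant.

We now apply the Fourier argument of Hurwitz for the isoperimetric inequality [12] to the projection of each orbit onto a canonical plane. Comparing the velocity of a loop with its action is also the idea behind Clarke's dual principle [13]. On an orbit of $K$, expand $z_j=q_j+ip_j=\sum_m c_{jm}e^{-im\Omega t}$. Then

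$$\overline{|\dot z_j|^2}=\Omega^2\sum_m m^2|c_{jm}|^2,\qquad \overline{p_j\dot q_j-q_j\dot p_j}=\Omega\sum_m m|c_{jm}|^2. \tag{10}$$

Since $m^2\geqslant m$ for every integer,

$$\overline{|\dot z_j|^2}\geqslant\Omega(K)\,\overline{q_j\partial_{q_j}K+p_j\partial_{p_j}K}.$$

Integrate this against $w(K)\,d\Gamma$ with $w\geqslant0$. The measure is invariant under the flow of $K$, so the bars can be dropped, and Eq. (7) gives

$$\int w(K)|\dot z_j|^2d\Gamma\geqslant2\int w\,\Omega V\,dE.$$

Letting $w$ increase to $e^{-\beta(E-F_0)}$ yields $\lambda_j\geqslant\nu$. We may also follow $\Phi$ by any linear area-preserving map of the $j$th plane. Minimizing over these maps replaces the trace of the $2\times2$ block of $\mathcal I$ by twice the square root of its determinant. We have proved the following.

**Result 1.** *If $H_0$ is periodic, every protocol satisfies $\lambda_j\geqslant\nu$ for all $j$. Whenever the entries are finite,*

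$$\mathcal I_{q_jq_j}\mathcal I_{p_jp_j}-\mathcal I_{q_jp_j}^2\geqslant(\beta\nu)^2. \tag{11}$$

Equality holds for the undriven isotropic oscillator. Thus no protocol can make the density vary slowly in both members of a conjugate pair. A volume-preserving map can do so for $n\geqslant2$, by dilating one plane and contracting another.

Periodicity is essential. Consider $H_0=\frac12\sum\Omega_j|z_j|^2$, and let $\nu_*$ be the infimum of $\lambda_1$ over all protocols. The infimum over linear protocols is $\min_j\Omega_j$, whereas $\nu_*$ depends on the arithmetic of the frequencies.

**Result 2.** *(i) $\nu_*=\min_j\Omega_j$ if and only if every frequency is an integer multiple of the lowest. (ii) For $n\geqslant3$, $\nu_*>0$ if and only if all frequency ratios are rational.*

Both "if" statements follow from Result 1. The converse in (ii) is proved in Appendix A, and the converse in (i) in Appendix B.

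## IV. A sharp lower bound for the average gradient

Let $H_1$ have its minimum, equal to zero, at the origin, and suppose that

$$\mathrm{Hess}\,H_1\geqslant A,\qquad H_1(\Gamma)\leqslant\tfrac12\Gamma\cdot B\Gamma=\tfrac12\sum_j\omega_j|z_j|^2. \tag{12}$$

By Williamson's theorem [14], any positive definite $B$ takes this form in suitable linear canonical coordinates.

For any point $y$, convexity and $\nabla H_1=\nabla K+\nabla W_{diss}$ give

$$\begin{aligned}\tfrac12y\cdot By&\geqslant H_1(\Gamma)+\nabla H_1\cdot(y-\Gamma)+\tfrac12(y-\Gamma)\cdot A(y-\Gamma)\\&\geqslant H_1(\Gamma)+\nabla K\cdot(y-\Gamma)-\tfrac\beta2|\nabla W_{diss}|^2 .\end{aligned}$$

Choosing $y=B^{-1}\nabla K$, we obtain

$$\tfrac\beta2|\nabla W_{diss}|^2\geqslant H_1-\Gamma\cdot\nabla K+\tfrac12\nabla K\cdot B^{-1}\nabla K. \tag{13}$$

We average with the increasing weights $w(K)$ used above. Equation (7) handles the term $\Gamma\cdot\nabla K$, and monotone convergence handles the others. With Eq. (5),

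$$\tfrac12D_{\rm RFI}-D\geqslant S_0-\ln Z_1-2n+\sum_j\frac{\lambda_j}{\omega_j}. \tag{14}$$

For harmonic $H_1$, with $A=B$, Eqs. (13) and (14) are identities. Their derivation uses only volume preservation.

The matrix LSI [5] states that a density on $\mathbb R^{2n}$ with entropy $S_0$ and finite Fisher matrix obeys $\det\mathcal I\geqslant(2\pi e)^{2n}e^{-2S_0}$. Hadamard's inequality and the arithmetic–geometric mean inequality give $\det\mathcal I\leqslant\prod(\beta\lambda_j)^2$. Therefore

$$\prod_j\lambda_j\geqslant\nu_0^n,\qquad \nu_0=2\pi e\,kT\,e^{-S_0/n}. \tag{15}$$

This constrains only the product of the $\lambda_j$, while Result 1 constrains each factor. Combining both with Eqs. (2) and (14) gives our general bound.

**Result 3.** *Assume Eq. (12). Let $\nu$ be given by Eq. (9) if $H_0$ is periodic, and let $\nu=0$ otherwise. Every protocol satisfies*

$$\langle|\nabla W_{diss}|^2\rangle\geqslant2(kT)^2\,[D+\max(\delta,0)], \tag{16}$$

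*where*

$$\delta=S_0-\ln Z_1-2n+\min\Big\{\sum_j\frac{\lambda_j}{\omega_j}:\ \lambda_j\geqslant\nu,\ \prod_j\lambda_j\geqslant\nu_0^n\Big\}.$$

The case $\nu=0$ is a consequence of known inequalities. The constraints $\lambda_j\geqslant\nu$ are the new content.

For the rest of this section, let $H_0=\frac\Omega2\sum|z_j|^2$ and $H_1=\frac12\sum\omega_j|z_j|^2$. A change between the normal coordinates of the two traps can be absorbed into $\Phi$. Then $\nu=\nu_0=\Omega$ and $S_0-\ln Z_1=n-\sum\ln(\Omega/\omega_j)$. Hence $\delta=\sum\varphi(\Omega/\omega_j)$, which proves Eq. (3).

**Equality.** Since Eq. (14) is an identity, equality in Eq. (3) means that $\lambda_j=\Omega$ for all $j$. By Eq. (10), almost every orbit of $K$ then contains only the harmonics $m=0,1$. On such an orbit the Euclidean norm of the gradient satisfies $\|\nabla K\|^2=\Omega^2\sum_j|c_{j1}|^2$. Equation (6), with $a_0=H_0$, gives $K=\frac\Omega2\sum_j|c_{j1}|^2$. By continuity, $\|\nabla K\|^2=2\Omega K$ everywhere.

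It follows that $\sqrt{2K/\Omega}$ is 1-Lipschitz. It vanishes at $b=\Phi(0)$, so $K\leqslant\frac\Omega2\|\Gamma-b\|^2$. The two sides have the same partition function and must coincide.

Conversely, this $K$ gives equality. It is produced by a protocol that conserves each mode's action, as an adiabatic change of the frequencies does, followed by a displacement. Its dissipation is

$$D=D_{ad}+\beta H_1(b),\qquad D_{ad}=\sum_j\varphi(\omega_j/\Omega).$$

**Dissipation below the adiabatic value.** For an anisotropic final trap, nonlinear protocols can reach $D<D_{ad}$ [9,10]. In this range the bound can be raised further. Put $x_j=\beta\Omega\langle|z_j|^2\rangle/2$. Repeating the argument of Sec. III with $(m-1)(m-2)\geqslant0$ gives $\lambda_j\geqslant\Omega(3-2x_j)$. Together with Result 1,

$$\lambda_j\geqslant\Omega+2\Omega(1-x_j)_+,$$

where $(\cdot)_+$ is the positive part. Equation (5) gives $D_{ad}-D=\sum(\omega_j/\Omega)(1-x_j)$, and hence

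$$\sum_j\frac{\lambda_j-\Omega}{\omega_j}\geqslant\frac{2\Omega^2}{\omega_{\max}^2}(D_{ad}-D)_+ .$$

Substituting into Eq. (14), we arrive at the following.

**Result 4.** *For every protocol from the isotropic to the anisotropic harmonic trap,*

$$\tfrac12D_{\rm RFI}\geqslant D+\sum_j\varphi\Big(\frac\Omega{\omega_j}\Big)+\frac{2\Omega^2}{\omega_{\max}^2}(D_{ad}-D)_+ . \tag{17}$$

*For each $D\geqslant D_{ad}$ this is the exact minimum at that dissipation, attained only when $\mathcal P_F$ is a translate of $\rho_0$. If $\omega_{\max}\leqslant\sqrt2\,\Omega$, the minimum over all protocols is*

$$\min_\Phi\langle|\nabla W_{diss}|^2\rangle=2(kT)^2\sum_j\frac{(\omega_j-\Omega)^2}{\omega_j\Omega}. \tag{18}$$

The last statement holds because the right-hand side of Eq. (17) is then smallest at $D=D_{ad}$.

**Comparison with Liouville's theorem.** Let $\bar\omega=(\prod\omega_j)^{1/n}$. The map $z_j\mapsto\sqrt{\bar\omega/\omega_j}\,z_j+b_j$ preserves volume and has $\lambda_j=\Omega\omega_j/\bar\omega$. By Eq. (14), it gives

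$$\tfrac12D_{\rm RFI}-D=n\varphi(\Omega/\bar\omega)=:\delta_{vol}.$$

For $b=0$ it produces a Gibbs state of $H_1$, which has the least energy at the given entropy. As $b$ varies, $D$ therefore takes every value that entropy conservation allows.

So at any given dissipation, no bound valid for all volume-preserving evolutions can exceed $2(D+\delta_{vol})$. The matrix LSI already reaches that value. Our gain over it is

$$\delta-\delta_{vol}=\Omega\Big(\sum_j\frac1{\omega_j}-\frac n{\bar\omega}\Big), \tag{19}$$

which is positive for every anisotropic trap. For a trapped ideal gas it is proportional to the number of particles.

As an example, take $\omega_1=\Omega/10$ and $\omega_2=10\,\Omega$. A volume-preserving map achieves $W_{diss}\equiv0$, and Hamiltonian protocols make $D$ arbitrarily small. Every Hamiltonian protocol nevertheless obeys $D_{\rm RFI}\geqslant2D+16.2$.

## V. A lower bound without periodicity

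For general $H_0$, the invariance of the mean action takes the place of periodicity. Let $a_1$ be the mean action for $H_1$. For a Lipschitz function $f$ with constant $\ell$, define the equilibrium quantities

$$\Lambda_i=\beta\big\langle|a_i-f(H_i-F_i)|\big\rangle_i,\qquad i=0,1.$$

Let $R$ be a smooth function of compact support, and put

$$Y=\tfrac12\Gamma+J\nabla R,\qquad r=Y\cdot\nabla H_1-f(H_1-F_1).$$

Equation (4) gives

$$Y\cdot\nabla K-f(K-F_0)=r+[f(H_1-F_1)-f(K-F_0)]-Y\cdot\nabla W_{diss}.$$

Along the flow of $K$ we have $J\nabla R\cdot\nabla K=-\dot R$, whose time average vanishes. By Eq. (6), the time average of the left-hand side is therefore $[a_0-f(H_0-F_0)]\circ\Phi^{-1}$.

The square bracket on the right is at most $\ell|W_{diss}|$ in modulus. The negative part of $\beta W_{diss}=\ln(\mathcal P_F/\mathcal P_B)$ has mean at most $\int(\mathcal P_B-\mathcal P_F)_+d\Gamma\leqslant\sqrt{D/2}$, by Pinsker's inequality. Thus $\beta\langle|W_{diss}|\rangle\leqslant D+\sqrt{2D}$.

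Time averaging does not increase the $L^1(\mathcal P_F)$ norm. Applying the Cauchy–Schwarz inequality to the last term, we find

$$\Lambda_0\leqslant\beta\langle|r|\rangle+\ell\,(D+\sqrt{2D})+\sqrt{\beta\langle Y\cdot AY\rangle\,D_{\rm RFI}}. \tag{20}$$

For harmonic $H_1$, choose $R=0$ and $f(s)=s+F_1$. Then $r=0$, $\ell=1$ and $Y\cdot AY=H_1/2$, so Eq. (5) makes the bound explicit.

More generally, suppose that $\rho_1$ satisfies an LSI with some constant and that $\nabla H_1$ grows at most linearly. Then $\psi=|r|$ and $\psi=Y\cdot AY$ grow at most quadratically, and Herbst's argument [15] gives $\langle e^{s\psi}\rangle_1<\infty$ for small $s>0$. Consider protocols with $D_{\rm RFI}\to0$, and hence $D\to0$. The entropy inequality

$$\langle\psi\rangle\leqslant s^{-1}\big(D+\ln\langle e^{s\psi}\rangle_1\big)$$

shows, on letting $s\to0$ last, that $\limsup\langle\psi\rangle\leqslant\langle\psi\rangle_1$. Equation (20) then forces $\Lambda_0\leqslant\beta\langle|r|\rangle_1$ for every $R$.

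To choose $R$, let $g=\frac12\Gamma\cdot\nabla H_1$, let $g_t$ be $g$ composed with the time-$t$ flow of $H_1$, and let $\zeta(H_1)$ be a smooth energy cutoff. The choice $R=-\zeta\int_0^L(1-t/L)g_t\,dt$ gives

$$Y\cdot\nabla H_1=(1-\zeta)g+\frac\zeta L\int_0^Lg_t\,dt.$$

This tends to $a_1$ in $L^1(\rho_1)$ as $\zeta\to1$ and $L\to\infty$, so $\Lambda_0\leqslant\Lambda_1$. We have established the following.

**Result 5.** *Let $H_0$ be arbitrary.*

*(i) If $H_1$ is harmonic and $\Lambda=\beta\langle|a_0-H_0-\Delta F|\rangle_0$, every protocol satisfies*

$$\langle|\nabla W_{diss}|^2\rangle\geqslant2(kT)^2\max\left\{D,\ \frac{(\Lambda-D-\sqrt{2D})_+^2}{D+S_0-\ln Z_1}\right\}. \tag{21}$$

*(ii) Let $\rho_1$ satisfy an LSI and let $\nabla H_1$ grow at most linearly. If $\Lambda_0>\Lambda_1$ for some Lipschitz $f$, then $\inf_\Phi\langle|\nabla W_{diss}|^2\rangle>0$.*

For a mechanical system, the mean action is twice the time-averaged kinetic energy. Suppose that it differs between orbits of equal energy for $H_0$, in the sense that $a_0$ is not almost everywhere a function of $H_0$. Then $\Lambda_0$ is bounded away from zero uniformly in $f$. If $H_1$ is ergodic on its energy shells, $f$ can be chosen to make $\Lambda_1$ arbitrarily small. The condition $\Lambda_0>\Lambda_1$ therefore holds for every such pair.

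Result 5 also goes beyond Liouville's theorem. In action–angle variables let $H_1=\Omega(I_1+I_2)$. Let $H_0=h(I)\neq H_1$ be the composition of $H_1$ with a compactly supported area-preserving diffeomorphism of the open quadrant of actions. That diffeomorphism, with the angles left fixed, preserves phase volume and gives $W_{diss}\equiv0$.

Here $\Delta F=0$ and $a_0=I\cdot\nabla h$. If $\Lambda$ vanished, $h$ would be homogeneous of degree one, and since $h=H_1$ near the origin it would equal $H_1$ everywhere. Hence $\Lambda>0$, and Eq. (21) keeps the gradient away from zero for all Hamiltonian protocols.

## VI. Summary

The mean square gradient of the dissipated work is constrained by the periods and actions of the initial orbits, to which the least attainable mean work is insensitive. Periodicity gives the uncertainty relation (11), and through it the optimal improvement (3) of the logarithmic Sobolev bound for an initially isotropic harmonic trap. Mean actions give Result 5, which needs no periodicity.

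We have not determined the exact minimum at a given $D<D_{ad}$, and we do not claim that the bounds for anharmonic systems are sharp. Result 2(ii) remains open for two oscillators.

## Appendix A: Incommensurate frequencies

Let $n\geqslant3$, and label the modes so that $\Omega_2/\Omega_3$ is irrational. We construct protocols with arbitrarily small $\lambda_1$ that leave the modes $j\geqslant4$ untouched. Write $(q,p)=(q_1,p_1)$, and let $(Q,P)$ be the corresponding components of $\Phi$. Dots now refer to the flow of $H_0$, so that

$$\lambda_1=\tfrac\beta2\langle\dot Q^2+\dot P^2\rangle_0 .$$

A final rescaling $(Q,P)\mapsto(\epsilon Q,P/\epsilon)$ reduces this to $\beta(\langle\dot Q^2\rangle_0\langle\dot P^2\rangle_0)^{1/2}$. It suffices to make this product small. Fix $0<\eta<1/2$.

### 1. A slow canonical pair

We first build a canonical version of a Rokhlin tower [16] for modes 2 and 3. Let $(I,\theta)$ be their action–angle variables, $\boldsymbol\Omega=(\Omega_2,\Omega_3)$ and $E=\boldsymbol\Omega\cdot I$. By irrationality there are coprime integers $l=(l_2,l_3)$ with $l\cdot\boldsymbol\Omega=2\pi/(L+2)$ and $L$ arbitrarily large. Put $\mathbf e=2\pi(-l_3,l_2)$ and

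$$\theta=t\,\boldsymbol\Omega+\sigma\,\mathbf e,\qquad s=\mathbf e\cdot I/E .$$

The rectangle $0<t<L+2$, $0<\sigma<1$ covers the torus once, up to a null set, and $s$ ranges over a bounded interval. Moreover $I\cdot d\theta=E(dt+s\,d\sigma)$. Under $\rho_0$ the variables $(t,\sigma,s)$ are uniform and independent of $E$.

Cover a fraction $1-\eta$ of the $(\sigma,s)$ rectangle by finitely many disjoint closed discs lying inside it. On a disc with centre $(\sigma_c,s_c)$ and radius $d$, put

$$\tilde\sigma=\sigma-\sigma_c,\quad \tilde s=s-s_c,\quad t'=t+s_c\tilde\sigma+\tfrac12\tilde s\tilde\sigma,\quad y=\sqrt E\,(\tilde\sigma,\tilde s).$$

We take the discs so small that $|t'-t|<1$. Direct substitution gives

$$I\cdot d\theta=E\,dt'+\tfrac12(y_2\,dy_1-y_1\,dy_2).$$

Thus $(t',E)$ and $(y_1,y_2)$ are canonical pairs on the cone $\{1<t'<L+1,\ |y|^2<d^2E\}$. The cones belonging to different discs are disjoint, and their total probability is at least $(1-\eta)L/(L+2)$.

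On each cone define

$$\tau=(t'-1)/L\in(0,1),\qquad \xi=L(E-|y|^2/d^2)>0 .$$

Then

$$\{\tau,\xi\}=1,\qquad\dot\tau=1/L,\qquad\dot\xi=0. \tag{A1}$$

Since $e^{-\beta E}=e^{-\beta\xi/L}e^{-\beta|y|^2/d^2}$, conditionally on a cone $\tau$ is uniform and $\xi/L$ is exponential with mean $kT$. They are independent of each other and of $(q,p)$.

### 2. Two shears

Choose smooth functions as follows:

- $\alpha$ has compact support in $(0,1)$, with $0\leqslant\alpha\leqslant1$ and $\alpha=1$ on $[\eta,1-\eta]$.
- $\gamma$ has compact support in $(0,1)$, with $\gamma'=1$ on the support of $\alpha$.
- $0\leqslant\chi\leqslant1$, with $\chi=0$ for $\xi\leqslant1$ and $\chi=1$ for $\xi\geqslant2$.

For $M>0$ set

$$v=M\gamma(\tau)\chi(\xi),\qquad u=M^{-1}\alpha(\tau)\,\xi\chi(\xi)$$

on every cone, and $u=v=0$ elsewhere. These functions are smooth on $\mathbb R^4$, because their supports meet each bounded closed set in a compact subset of the cones.

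Their Hamiltonian flows move $(\tau,\xi)$ autonomously and rotate $y$. In the variables $(\tau,\ln\xi)$, the vector fields and the rotation rates are bounded and have bounded derivatives. Both flows are therefore complete.

Let $\Phi$ be the time-one map of the Hamiltonian $pv$, followed by that of $-qu$. If $\Psi_s$ is the flow of $v$, then

$$Q=q+v(\tau,\xi),\qquad P=p+u\big(\Psi_p(\tau,\xi)\big). \tag{A2}$$

We let $L\to\infty$ at fixed $\eta$ and $M$. From $\dot Q=\dot q+\partial_\tau v/L$ we get $\langle\dot Q^2\rangle_0\to\Omega_1kT$. To estimate $\dot P$, put $c=M\sup|\gamma'|$ and distinguish three regions.

*Outside the cones*, $\dot P=\dot p$. This region contributes at most $(\eta+2/L)\Omega_1kT$ to $\langle\dot P^2\rangle_0$.

*Where $\xi>2+c|p|$*, we have $\Psi_p(\tau,\xi)=(\tau,\xi-M\gamma'p)$. Hence

$$P=(1-\alpha)p+\frac{\alpha\xi}M,\qquad \dot P=(1-\alpha)\dot p+\frac{\alpha'}{M}\frac\xi L-\frac{\alpha'p}L .$$

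The contribution is at most $6\eta\,\Omega_1kT+6(kT)^2M^{-2}\sup\alpha'^2+O(L^{-2})$.

*Where $\xi\leqslant2+c|p|$*, we use

$$\dot P=\dot p\,[1+\{u,v\}\circ\Psi_p]+L^{-1}\partial_\tau(u\circ\Psi_p).$$

The map $\Psi_p$ changes $\xi$ by at most $c|p|$. Its derivative in $(\tau,\xi)$ is bounded by $e^{C|p|}$, because $v$ has bounded second derivatives. Thus $|\dot P|\leqslant C(1+|q|)e^{C|p|}$, with $C$ independent of $L\geqslant1$ and of the cone. Given $(q,p)$, this region has probability at most $\beta(2+c|p|)/L$, so it contributes $O(1/L)$.

Altogether,

$$\limsup_{L\to\infty}\langle\dot P^2\rangle_0\leqslant7\eta\,\Omega_1kT+6(kT)^2M^{-2}\sup\alpha'^2 .$$

Taking $\eta$ small, then $M$ large, then $L$ large proves that $\nu_*=0$.

## Appendix B: A frequency that is not a multiple of the lowest

Let $\Omega_1$ be the lowest frequency, and let $\Omega_2=N\Omega_1+\mu$ with $N$ a positive integer and $0<\mu<\Omega_1$. The operator $\mathcal Lf=i\{f,H_0\}$ is symmetric in $L^2(\rho_0)$, and $\mathcal Lz_j=\Omega_jz_j$. Define

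$$\mathcal B(Z)=\big\langle Z^*\mathcal L(\mathcal L-\Omega_1)Z\big\rangle_0 .$$

For a compactly supported protocol, put $Z=Q+iP$. Equation (8) gives $\langle|\mathcal LZ|^2\rangle_0=2kT\lambda_1$. Equation (7) gives $\langle Z^*\mathcal LZ\rangle_0=\langle P\dot Q-Q\dot P\rangle_0=2kT$. Since $(\mathcal L-\Omega_1)z_1=0$, it follows that

$$2kT(\lambda_1-\Omega_1)=\mathcal B(Z)=\mathcal B(Z-z_1). \tag{B1}$$

Take $G=\mathrm{Re}\,[z_2(z_1^*)^{N+1}]$. Then $\{z_1,G\}=-i(N+1)z_2(z_1^*)^N$ is an eigenfunction of $\mathcal L$ with eigenvalue $\mu$. Because $\mu(\mu-\Omega_1)<0$, we have $\mathcal B(\{z_1,G\})<0$. By dominated convergence, this remains true when $G$ is smoothly cut off at a large enough radius.

Let $\Phi$ be the time-$\epsilon$ flow of the cut-off function. Then $Z-z_1=\epsilon\{z_1,G\}+O(\epsilon^2)$ in $C^2$, with a fixed compact support. Equation (B1) gives $\lambda_1<\Omega_1$ for small $\epsilon\neq0$, which completes the proof of Result 2.
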